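# Localized NS5–D6–D8 Bound States in Massive Type IIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that systems of NS5, D6 and D8-branes on an interval have fully localized, supersymmetric solutions in massive type IIA supergravity, metric and dilaton included. The numbers and positions of the NS5-branes are arbitrary, and the brane data determine the solution uniquely. The shapes of the D8-branes are found together with the fields, from a single elliptic equation. Far from the NS5 and D6-branes the solution tends to the flat D8-brane vacuum. Near a stack of NS5-branes attached to D6-branes it tends to the AdS$_7$ vacuum of the corresponding linear quiver, as Gaiotto and Tomasiello conjectured. A decoupling limit gives a unique solution for every point of the tensor branch of these quivers.

## 1 Introduction

Branes that end on other branes are easy to draw, but their gravitational fields are rarely known. A basic example occurs in type IIA theory with Romans mass $m$, where the identity $dF_2=mH$ forces $mQ$ D6-branes to end on $Q$ NS5-branes. Kalkkinen [1] described this bound state as a gerbe and solved the form-field equations, with part of the D6-brane source spread over a three-sphere. The metric and the dilaton were not determined. With D8-branes added, such systems engineer six-dimensional linear quiver theories [2].

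Much has been learned since. Following [3], Imamura [4] reduced supersymmetry to a nonlinear equation and derived junction conditions for D8-branes. Legramandi and Tomasiello [5] removed his assumption of rotational symmetry. For $m=0$ the problem is linear, and localized NS5–D6 solutions are known [6, 7]. For $m\neq0$ there are the AdS$_7$ vacua of [8, 9], which Gaiotto and Tomasiello [10] conjectured to be near-horizon limits of the brane systems.

These vacua were identified as scale-invariant solutions of Imamura's equation in [7, 11], and recently interpreted as self-similar brane spikes in [12]. Reference [7] also found a tensor branch flow with smeared NS5-branes, and left the full massive intersection open. As far as we know, that intersection has not been shown to exist, nor to approach the scale-invariant solution. For related intersections Lunin [13] argued for existence in perturbation theory.

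In this paper we settle both questions. Theorem 1 gives existence and uniqueness for any finite arrangement of NS5-branes, with any number of D8-branes and no symmetry assumption. Theorem 2 proves the near-horizon limit and extends it to the whole tensor branch. The solutions are not given in closed form, but their construction needs no small parameter.

Writing the fields in terms of a potential, in which brane profiles become harmonic, is an idea of [13]; a potential for the present system also appears in [12]. What we add is that the bulk equations and all the junction conditions form one equation with a comparison principle. The analytic tools are classical: Kato's inequality [14], integral comparison in the manner of [15], and the sliding method [16].

Section 2 collects the estimates we need, and Section 3 reduces the supergravity problem to a boundary value problem. Section 4 solves it and computes the charges. Section 5 treats the near-horizon geometry.

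## 2 A nonlinear Laplace equation

Let $x\in\mathbb R^d$ with $d\geq3$, let $z\in\mathbb R$, and let $\Delta$ be the Laplacian in $x$ alone. For a locally Lipschitz function $\sigma(x,w)$ we put $P(x,w)=\int_0^w\sigma(x,v)\,dv$ and
$$
\mathcal Lw=\Delta w+\partial_z\big(\sigma(x,w)\,\partial_zw\big)=\Delta w+\partial_z^2P(x,w). \tag{2.1}
$$
We call a function *regular* if it is locally in $W^{2,p}$ for every $p<\infty$. Its first derivatives are then Hölder continuous. We write $u_+=\max(u,0)$.

### 2.1 Regularity

Let $w$ be a bounded weak solution of $\mathcal Lw=0$ for which $S=\sigma(x,w)$ lies between two positive constants. We use four consequences of linear elliptic theory [17, Chs. 8, 9].

**(R1)** *The solution is regular, with local estimates that depend only on these bounds and on the Lipschitz constant of $\sigma$. It is smooth where $\sigma$ is.* The De Giorgi–Nash theorem makes $w$, and hence $S$, Hölder continuous. The Schauder estimate for divergence form then gives $w\in C^{1,\gamma}$. So $S$ is Lipschitz and the $W^{2,p}$ estimates apply.

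**(R2)** *If $K=\partial_zw\geq0$ on a connected domain, then $K>0$ or $K\equiv0$.* This is Harnack's inequality for $\Delta K+\partial_z(S\,\partial_zK+K\,\partial_zS)=0$, whose coefficients are locally bounded.

**(R3)** *Suppose $w$ equals a harmonic function $g(x)$ on a boundary plane $z=\mathrm{const}$, and $w-g$ has one sign. Then (R1) and (R2) hold up to that plane.* Odd reflection of $w-g$ gives a weak solution across the plane, with coefficient $\sigma(x,g\pm|w-g|)$.

**(R4)** *If these bounds and the equation hold off a line $x=x_0$, then $w$ is a weak solution across the line.* There are cutoffs $\eta_\delta\to1$, vanishing near the line, with $\int|\nabla\eta_\delta|^2\to0$ locally. For a test function $\eta$, testing with $\eta_\delta^2\eta^2w$ shows that $w\in H^1_{\rm loc}$. Testing with $\eta_\delta\eta$ and letting $\delta\to0$ gives the equation.

### 2.2 Comparison

**Lemma 1.** *Let $w_1,w_2$ be regular on $\Omega\times[z_1,z_2]$, with values in an interval on which $P(x,\cdot)$ is strictly increasing. Let $\chi(z)\geq0$ be smooth. Suppose that at each end of $[z_1,z_2]$ either $w_1\leq w_2$, or $\chi$ vanishes nearby. Then $U(x)=\int(w_1-w_2)_+\,\chi\,dz$ satisfies, as a distribution,*
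$$
\Delta U\geq-\int\big(P(x,w_1)-P(x,w_2)\big)_+\chi''\,dz-\int|\mathcal Lw_1-\mathcal Lw_2|\,\chi\,dz. \tag{2.2}
$$

*Proof.* Put $u=w_1-w_2$, $V=P(x,w_1)-P(x,w_2)$ and $E=\mathcal Lw_1-\mathcal Lw_2$. The functions $u$ and $V$ have the same sign. For almost every $z$, Kato's inequality in $x$ gives
$$
\Delta u_+\geq 1_{u>0}\,\Delta u=1_{V>0}\,(E-\partial_z^2V).
$$
For almost every $x$ we may integrate by parts on each component $(a,b)$ of $\{z:V>0\}$:
$$
\int_a^b\chi\,\partial_z^2V\,dz=\big[\chi\,\partial_zV-\chi'V\big]_a^b+\int_a^bV\chi''\,dz .
$$
At each endpoint either $\chi$ vanishes nearby, or $V=0$ and the outward derivative of $V$ is nonpositive. The bracket is therefore nonpositive. Summing over components gives (2.2). ∎

**Lemma 2.** *Let $r=|x|$ in $\mathbb R^3$. Let $U$ be continuous on $0<r\leq\rho$, with $rU\to0$ as $r\to0$, and let $A\geq0$. If $\Delta U\geq-A/r^2$, then*
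$$
U\leq\max_{r=\rho}U+A\log(\rho/r). \tag{2.3}
$$
*If $\Delta U\geq-Ar^{-3/2}$, then $U$ is bounded above.*

*Proof.* For $\delta>0$ the function $U-A\log(\rho/r)-\delta/r$ is subharmonic and tends to $-\infty$ at the origin. Apply the maximum principle and let $\delta\to0$. In the second case use $U+\frac43Ar^{1/2}-\delta/r$. ∎

These lemmas control averages over $z$. For a function $u$ that is nondecreasing in $z$, averages give pointwise bounds:
$$
\int u\,\chi_-\,dz'\leq u(x,z)\leq\int u\,\chi_+\,dz' . \tag{2.4}
$$
Here $\chi_\pm\geq0$ have unit integral and are supported above and below $z$, respectively.

## 3 An ansatz for localized branes

### 3.1 The field strengths

We set $\alpha'=1/\pi$ and absorb a constant into the dilaton and the RR fields. Then $F_0$ is an integer, and one NS5-brane or D6-brane carries flux $4\pi$. All branes fill $\mathbb R^{1,5}$, and the transverse coordinates are $x\in\mathbb R^3$ and $z$. With $*$ and $d_x$ acting on flat $\mathbb R^3$, the string frame fields are
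$$
\begin{aligned}
ds^2&=S^{-1/2}ds^2_{1,5}+K\big(S^{-1/2}dz^2+S^{1/2}dx^2\big),\qquad e^{2\phi}=KS^{-3/2},\\
H&=\partial_z(KS)\,\mathrm{vol}_3-dz\wedge *d_xK,\\
F_0&=K^{-1}\partial_zS,\qquad F_2=-*d_xS,\qquad F_4=0 .
\end{aligned}\tag{3.1}
$$
We use the following result of [4] and [5, §2.2], where the latter has the opposite overall RR sign. *If $S$ and $K$ are smooth and positive, and $dF_0=0$, $dF_2=F_0H$, $dH=0$, then (3.1) preserves eight supercharges and solves all the field equations.*

### 3.2 The brane data

Let $0\leq z\leq L$. Choose finitely many points $x_a\in\mathbb R^3$, let $X$ be their complement, and put $r_a=|x-x_a|$. On the line $x=x_a$ place $N_a\geq0$ NS5-branes at arbitrary, possibly coincident, heights in $(0,L)$. Let $\nu_a(z)$ count those below $z$.

For $n\geq0$ D8-branes, labelled by $j$, introduce the harmonic functions
$$
\psi=W+\sum_a\frac{N_a}{r_a},\qquad f_j=b_j+\sum_a\frac{\ell_{ja}}{r_a},\qquad h=c+\sum_a\frac{\kappa_a}{r_a}. \tag{3.2}
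$$
Here $W>0$, and the numbers $b_j\in(0,W)$ fix the asymptotic positions of the D8-branes. The integers $\ell_{ja}\in[0,N_a]$ are their linking numbers, and the $\kappa_a$ are integers. With an integer $m$ we define
$$
\sigma(x,w)=h+mw-\sum_j(w-f_j)_+ . \tag{3.3}
$$
Near $x_a$ and at infinity this function is governed by
$$
R_a(y)=\kappa_a+my-\sum_j(y-\ell_{ja})_+,\qquad \sigma_\infty(w)=c+mw-\sum_j(w-b_j)_+ . \tag{3.4}
$$
We shall find $R_a(k)$ D6-branes on the segment where $\nu_a=k$, so $R_a$ is the rank function of the quiver on line $a$.

We call the data *admissible* if
$$
R_a(0)\geq0,\qquad R_a(N_a)\geq0,\qquad\sigma_\infty(0)>0,\qquad\sigma_\infty(W)>0. \tag{3.5}
$$
The first two conditions exclude negative D6-brane charge. The last two keep the asymptotic coupling finite, and hold once $c$ is large. Every concave sequence of nonnegative integer ranks arises from admissible data.

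Since $0<f_j<\psi$, we have
$$
\sigma(x,0)=\sigma_\infty(0)+\sum_a\frac{R_a(0)}{r_a},\qquad\sigma(x,\psi)=\sigma_\infty(W)+\sum_a\frac{R_a(N_a)}{r_a}.
$$
The function $\sigma$ is concave in $w$. Hence, for $0\leq w\leq\psi$,
$$
\sigma\geq c_0>0\ \text{ on }X,\qquad \sigma\leq C/r_a\ \text{ and }\ 0\leq P\leq C/r_a^2\ \text{ near }x_a . \tag{3.6}
$$

### 3.3 Domain walls

Suppose that $w$ is regular on $X\times[0,L]$, that $\partial_zw>0$, and that
$$
\mathcal Lw=0,\qquad w(x,0)=0,\qquad w(x,L)=\psi(x). \tag{3.7}
$$
Our ansatz is
$$
K=\partial_zw,\qquad S=\sigma(x,w),\qquad B=-*d_xw. \tag{3.8}
$$
The equation $\mathcal Lw=0$ says exactly that $H=dB$. With $\theta_j$ the step function of $w-f_j$, the RR fields in (3.1) become
$$
F_0=m-\sum_j\theta_j,\qquad F_2=-*d_xh+mB-\sum_j\theta_j\mathcal F_j,\qquad \mathcal F_j=B+*d_xf_j . \tag{3.9}
$$
Because $h$ and $f_j$ are harmonic, $d\mathcal F_j=H$ and
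$$
dH=0,\qquad dF_0=-\sum_jd\theta_j,\qquad dF_2-F_0H=-\sum_jd\theta_j\wedge\mathcal F_j . \tag{3.10}
$$
These are the Bianchi identities with one D8-brane on each surface $w=f_j$, carrying world-volume flux $\mathcal F_j$. Away from these surfaces all field equations hold by Section 3.1.

Each surface is a $C^1$ graph $z=Z_j(x)$, because $w$ increases from $0$ to $\psi$. The junction conditions of [4, §4] require that $S$ and $K$ be continuous, which they are, and that $F_2$ jump as in (3.10).

The brane itself is supersymmetric when the tangent of its tilt angle equals the orthonormal component of $\mathcal F_j$ in the plane orthogonal to the tilt [4, eqs. (4.10)–(4.12)]. This condition is algebraic at each point, so it does not depend on rotational symmetry. Differentiating $w(x,Z_j)=f_j$ gives $\mathcal F_j=K*d_xZ_j$ on the brane. Both quantities therefore equal $S^{-1/2}|\nabla Z_j|$. For supersymmetric sources, the sourced Einstein and dilaton equations follow from supersymmetry and the Bianchi identities [18].

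Under the reflections of (R3) at $z=0,L$, the fields $S$, $K$ and $F_2$ are even. The fields $F_0$ and $B$ are odd, where at $z=L$ we use the gauge $B+*d_x\psi$. These are the parities of an O8-plane [4]. If $m\leq8$ and $n-m\leq8$, the two walls are O8-planes carrying $8-m$ and $8+m-n$ D8-branes, and we are in type I′ theory [19]. Otherwise they are supergravity walls, at least one of which has more negative charge than an O8-plane.

### 3.4 Generality of the ansatz

The form (3.2)–(3.8) is essentially forced. Take any piecewise smooth solution (3.1) on $X\times[0,L]$ with continuous $S$ and $K$, whose D8-brane stacks are disjoint graphs, and for which $H$ pulls back to zero on the walls. Put $w=\int_0^zK\,dz$.

The identity $dH=0$ makes $\Delta w+\partial_z(SK)$ independent of $z$. It vanishes at $z=0$, hence everywhere, and so $w(x,L)$ is harmonic. Between D8-branes $S-F_0w$ is independent of $z$, and $dF_2=F_0H$ makes it harmonic. Continuity of $S$ then makes $w$ harmonic along each D8-brane.

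By the theorems of Bôcher and Liouville, a positive harmonic function on $X$ is a nonnegative combination of $1$ and the $1/r_a$. Apply this to $f_j$, to $\psi-f_j$ and to the values of $S$ on the walls. With integer charges we recover (3.2)–(3.5), apart from limiting cases in which a constant term vanishes.

## 4 The bound states

The NS5-branes enter through the condition
$$
\lim_{x\to x_a}r_a\,w(x,z)=\nu_a(z)\quad\text{wherever }\nu_a\text{ is continuous}. \tag{4.1}
$$

**Theorem 1.** *For all admissible data there is exactly one regular $w$ on $X\times[0,L]$ with $0\leq w\leq\psi$ that satisfies (3.7) and (4.1). It has the following properties.*

*(a) $S$ and $K$ are continuous and positive, and smooth away from the D8-branes and walls. Hence (3.1) is a supersymmetric solution with the sources of Section 3.3.*

*(b) On a segment of line $a$ that is free of NS5-branes and has $\nu_a=k$, the function $K$ extends continuously with positive values, and $S=R_a(k)/r_a+O(1)$ locally uniformly. If $R_a(k)=0$, the solution extends across the segment with no source on it.*

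*(c) As $|x|\to\infty$, $S$ and $K$ tend uniformly to those of the flat D8-brane vacuum.*

### 4.1 Uniqueness

Apply Lemma 1 to two solutions, with $\chi=\sin(\pi z/L)$. By (3.6),
$$
\Delta U\geq\mu^2U,\qquad\mu^2=c_0\pi^2/L^2 .
$$
The function $U$ is bounded at infinity. Also $r_aU\to0$ at $x_a$, by (4.1) and dominated convergence.

Now $\Theta=\sum_a1/r_a+|x|^2+6/\mu^2$ obeys $\Delta\Theta\leq\mu^2\Theta$. For $\delta>0$ the set where $U-\delta\Theta>0$ has compact closure in $X$. On it $U-\delta\Theta$ is subharmonic with zero boundary values, so the set is empty. Hence $U=0$, and exchanging the two solutions proves uniqueness.

### 4.2 Existence

Let $\Omega_\epsilon=\{|x|<1/\epsilon,\ r_a>\epsilon\text{ for all }a\}$. Choose smooth nondecreasing functions $\nu_a^\epsilon\to\nu_a$ in $L^1$, with $\nu_a^\epsilon(0)=0$ and $\nu_a^\epsilon(L)=N_a$. We first solve $\mathcal Lw_\epsilon=0$ on $\Omega_\epsilon\times(0,L)$ with boundary values
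$$
g_\epsilon=\frac{Wz}{L}+\sum_a\frac{\nu_a^\epsilon(z)}{r_a}.
$$

Given $v$ in the closed convex set $\{0\leq v\leq\psi\}\subset L^2$, solve the linear problem $\Delta w+\partial_z(\sigma(x,v)\partial_zw)=0$ with these boundary values. Both $0$ and $\psi$ solve the linear equation, so $0\leq w\leq\psi$. The solutions are bounded in $H^1$ uniformly in $v$, so the map $v\mapsto w$ is compact. It is continuous because the bounded coefficients converge in $L^2$ when $v$ does, and the linear problem has a unique solution.

Schauder's theorem gives a fixed point $w_\epsilon$. It is continuous up to the Lipschitz boundary [17, §8.10], and regular on $\Omega_\epsilon\times[0,L]$ by (R1) and (R3).

To prove monotonicity, compare $w_1=w_\epsilon(x,z)$ with $w_2=w_\epsilon(x,z+\tau)$ on $0\leq z\leq L-\tau$. Both solve the equation. At the lower end $w_1=0\leq w_2$, and at the upper end $w_1\leq\psi=w_2$. Lemma 1 with $\chi=1$ shows that $U$ is subharmonic. It vanishes on $\partial\Omega_\epsilon$ because $g_\epsilon$ increases with $z$. Thus $U=0$, which means $\partial_zw_\epsilon\geq0$.

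The estimates of (R1) and (R3) are uniform in $\epsilon$ on compact subsets of $X\times[0,L]$. A subsequence therefore converges locally in $C^1$ to a regular solution $w$ of (3.7), with $0\leq w\leq\psi$ and $K\geq0$. Since $\int_0^LK\,dz=\psi>0$, (R2) gives $K>0$. This proves (a).

It remains to show that the NS5-branes stay localized in the limit. Fix a line, write $r=r_a$, and choose $r_0$ so that $r\leq r_0$ contains no other line. For $\chi\in C_c^\infty(0,L)$ put
$$
M_\epsilon(x)=\int\big(w_\epsilon-\nu_a^\epsilon/r\big)\chi\,dz .
$$
Then $\Delta M_\epsilon=-\int P(x,w_\epsilon)\chi''dz$, so $|\Delta M_\epsilon|\leq C/r^2$ by (3.6). On $r=\epsilon$ and on $r=r_0$ we have $|M_\epsilon|\leq C$, with $C$ independent of $\epsilon$. The functions $\pm M_\epsilon-C\log(r_0/r)$ are subharmonic on the shell between these spheres. In the limit we obtain
$$
\Big|\int\big(w-\nu_a/r\big)\chi\,dz\Big|\leq C\big(1+\log(r_0/r)\big). \tag{4.2}
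$$

Let $I\subset[0,L]$ be a segment free of NS5-branes on which $\nu_a=k$, and put $u=w-k/r$. By (2.4) and (4.2), $u=O(\log(1/r))$ uniformly on compact subsets of $I$. Next to a wall, $0\leq w\leq\psi$ supplies the bound for which (2.4) has no room. This proves (4.1).

### 4.3 The D6-branes

We first remove the logarithm. For $\chi$ supported in the interior of $I$,
$$
\Delta\int u\chi\,dz=-\int\big(P(x,w)-P(x,k/r)\big)\chi''dz=O\big(r^{-1}\log(1/r)\big).
$$
The second part of Lemma 2, applied with both signs, shows that $\int u\chi\,dz$ is bounded. By (2.4), $u$ is bounded near compact subsets of $I$.

Suppose $R_a(k)>0$. Pull back by the Hopf map $\xi\in\mathbb R^4\mapsto x-x_a$, as in the massless case [6]. Then $r=|\xi|^2$ and $\Delta_\xi=4r\Delta$ on pulled-back functions, so
$$
\Delta_\xi u+\partial_z(4rS\,\partial_zu)=0,\qquad rS=rh+m(k+ru)-\sum_j(k+ru-rf_j)_+ .
$$
The coefficient $rS$ is a Lipschitz function of $(\xi,u)$ and equals $R_a(k)+O(r)$. The equation is thus uniformly elliptic near $\xi=0$. By (R1)–(R4), $u$ is $C^1$ in $(\xi,z)$ across $\xi=0$, and $K=\partial_zu$ is positive there.

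Suppose instead $R_a(k)=0$. For small $r$, each difference $w-f_j$ with $\ell_{ja}\neq k$ has a fixed sign, and those with $\ell_{ja}=k$ have no pole. The poles in (3.3) add up to $R_a(k)/r=0$. So $S$ is a Lipschitz function of $(x,u)$, and $S\geq c_0$. Now (R1)–(R4) apply directly in $(x,z)$. This proves (b).

### 4.4 The asymptotic region

Let $|x_i|\to\infty$. The translates $w(x+x_i,z)$ obey uniform local estimates. A subsequence converges locally in $C^1$ to a solution of the problem with no lines and with coefficient $\sigma_\infty$. By Section 4.1 this solution is unique, so it is the function $w_\infty(z)$ defined by
$$
\int_0^{w_\infty(z)}\sigma_\infty\,dw=\frac zL\int_0^W\sigma_\infty\,dw .
$$
For this solution $SK$ is constant. After constant rescalings the metric is $\sigma_\infty^{-1/2}ds^2_{1,8}+\sigma_\infty^{1/2}dw^2$, which is the D8-brane vacuum of [19]. This proves (c) and completes the proof of Theorem 1. ∎

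### 4.5 Charge quantization

The gerbe of [1] can now be written on the backreacted space. Cover the complement of the NS5-branes by $X\times[0,L]$ and by disjoint neighbourhoods of the segments. On the first chart use $B$. Around a segment with $\nu_a=k$ use
$$
B_{a,k}=-*d_x(w-k/r_a),\qquad B-B_{a,k}=k\,\mathrm{vol}(S^2). \tag{4.3}
$$
The difference is the curvature of a line bundle of degree $k$. There are no triple overlaps, so these bundles define a gerbe [20].

By Section 4.3, $\nabla_xu=O(r^{-1/2})$. On a shrinking two-sphere around the segment the flux of $B_{a,k}$ therefore tends to zero, and that of $F_2$ tends to $4\pi R_a(k)$. Suppose $\nu_a$ jumps from $y_-$ to $y_+$ at some point. By Stokes' theorem that point carries $y_+-y_-$ NS5-branes, and a net number $R_a(y_+)-R_a(y_-)$ of D6-branes end on it. For $n=0$ and $Q$ NS5-branes this number is $mQ$.

In [1] the line bundles were built from $mB$, and their quantization required the same mass on all charts. The bundles in (4.3) do not involve $F_0$, so one gerbe extends through all the D8-branes. By (3.9),
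$$
F_2-F_0B=-*d_xh-\sum_j\theta_j*d_xf_j .
$$
This form has periods in $4\pi\mathbb Z$ in each layer. Across a D8-brane it changes by minus the Chan–Paton curvature $\mathcal F_j-B$.

## 5 Near-horizon geometry

Fix a line, put $x_a=0$, and write $R=R_a$. We assume that $R$ does not vanish identically on $[0,N_a]$; otherwise no D6-branes lie on this line. By concavity $R>0$ on $(0,N_a)$.

For a height $z_*$ and $\lambda>0$ define
$$
\hat w(x,z)=\lambda^2\,w(\lambda^2x,\,z_*+\lambda z). \tag{5.1}
$$
Then $\hat S=\lambda^2S$ and $\hat K=\lambda^3K$. After a rescaling of $\mathbb R^{1,5}$, all powers of $\lambda$ cancel in (3.1). Thus (5.1) is a change of coordinates, and $\lambda\to0$ is the near-horizon limit. The function $\hat w$ solves (2.1) with coefficient
$$
\lambda^2\sigma(\lambda^2x,w/\lambda^2)=\sigma_0(x,w)+O(\lambda^2),\qquad\sigma_0=R(rw)/r . \tag{5.2}
$$
We write $\mathcal L_0$ for the operator with coefficient $\sigma_0$.

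### 5.1 The scale-invariant solution

This subsection restates in our variables a solution known from [7, 9, 11, 12]. For integers $0\leq y_-<y_+\leq N_a$ define
$$
\alpha''(y)=-2R(y),\qquad\alpha(y_\pm)=0,\qquad D=\alpha'^2+4\alpha R .
$$
From here on primes on $\alpha$ denote derivatives. We have $\alpha>0$ on $(y_-,y_+)$ and $D>0$ on $[y_-,y_+]$. Set
$$
r=t^2\alpha(y),\qquad z=-t\,\alpha'(y),\qquad w_A=y/r,\qquad t>0. \tag{5.3}
$$
The variable $s=z/\sqrt r=-\alpha'/\sqrt\alpha$ has $ds/dy=D/(2\alpha^{3/2})$ and runs over $\mathbb R$. So $y=Y(s)$ is an increasing function with locally Lipschitz derivative. As $r\to0$, $rw_A$ tends to $y_-$ for $z<0$ and to $y_+$ for $z>0$.

Substitution gives
$$
r^3\mathcal L_0w_A=\frac{d}{ds}\Big[\Big(\frac{s^2}4+R\Big)\frac{dY}{ds}\Big]+\frac s4\frac{dY}{ds}.
$$
The square bracket equals $\sqrt\alpha/2$, whose derivative is $-(s/4)\,dY/ds$. Hence $\mathcal L_0w_A=0$. The corresponding functions are
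$$
S_A=\frac{R}{t^2\alpha},\qquad K_A=\frac{2}{t^3D}=r^{-3/2}\,\frac{2\alpha^{3/2}}{D}. \tag{5.4}
$$
Using $dz^2+S_A\,dr^2=D\,(dt^2+t^2R\,dy^2/\alpha)$ in (3.1), we find
$$
ds^2=8\sqrt{\frac\alpha R}\,ds^2_{\mathrm{AdS}_7}+2\sqrt{\frac R\alpha}\Big(dy^2+\frac{\alpha^2}{D}\,ds^2_{S^2}\Big),\qquad e^{2\phi}=\frac2D\Big(\frac\alpha R\Big)^{3/2}. \tag{5.5}
$$
In our units this is the vacuum that [9] assigns to the quiver with rank function $R$ on $[y_-,y_+]$.

### 5.2 The decoupling limit

Let $Q=y_+-y_-$. Place the NS5-branes numbered $y_-+1,\dots,y_+$ on our line at heights $z_*+\lambda\zeta_i$, where $z_*\in(0,L)$ and $\zeta_1\leq\dots\leq\zeta_Q$. Keep all other data fixed, with no other NS5-brane of this line at $z_*$. Let $w_\lambda$ be the solution of Theorem 1, and let $\hat w_\lambda$ be its rescaling (5.1).

In the background (3.1), a D2-brane stretched along $z$ gives a string whose tension is proportional to its coordinate length. The differences of the $\zeta_i$ are therefore the tensor branch parameters. Put $\nu_\zeta(z)=y_-+\#\{i:\zeta_i<z\}$, and consider on $(\mathbb R^3\setminus\{0\})\times\mathbb R$ the problem
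$$
\mathcal L_0w=0,\qquad y_-\leq rw\leq y_+,\qquad\lim_{x\to0}rw=\nu_\zeta(z)\quad(z\neq\zeta_i). \tag{5.6}
$$

**Theorem 2.** *For every $\zeta$, problem (5.6) has exactly one regular solution $w_\zeta$. It is rotationally invariant, has properties (a) and (b) of Theorem 1, and satisfies*
$$
w_A(x,z-\zeta_Q)\leq w_\zeta(x,z)\leq w_A(x,z-\zeta_1). \tag{5.7}
$$
*As $\lambda\to0$, $\hat w_\lambda\to w_\zeta$ in $C^1$ on compact subsets of $r>0$, and smoothly away from the D8-branes. In particular, taking $\zeta=0$, the near-horizon limit of a stack of coincident NS5-branes is the vacuum (5.5).*

*Proof.* We begin with uniqueness. Apply Lemma 1 to two solutions with weight $\chi(z/T)$, where $\chi\geq0$ has compact support and equals $1$ near $0$. The primitive of $\sigma_0$ is strictly increasing on the allowed range and is $O(r^{-2})$. The resulting function $U_T$ satisfies
$$
\Delta U_T\geq-\frac{C}{Tr^2},\qquad U_T\leq\frac{CT}{r},\qquad \lim_{r\to0}rU_T=0 .
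$$
Lemma 2 with $\rho=T^2$ gives $U_T\leq CT^{-1}\big(1+\log(T^2/r)\big)$. Letting $T\to\infty$ shows that $w_1\leq w_2$, and by symmetry the solutions agree. Rotational invariance follows from uniqueness.

Next we compare $w_\lambda$ with $v=w_A(x,z-z_*-\lambda\zeta_1)$ on $r\leq r_0$. Note that $0\leq v\leq\psi$. All constants below are independent of $\lambda$. Since $\mathcal L_0v=0$,
$$
\mathcal Lv=\partial_z\big(e(x,v)\,\partial_zv\big),\qquad e=\sigma-\sigma_0 .
$$
By (3.3) and (3.4), $e$ is bounded and is piecewise linear in $w$ with at most $2n+1$ pieces. Because $v$ is monotone, $e(x,v)$ has uniformly bounded total variation in $z$. By (5.4), $\partial_zv$ is $r^{-3/2}$ times a fixed Lipschitz function of $y\in[y_-,y_+]$. Therefore
$$
\int|\mathcal Lv|\,dz\leq Cr^{-3/2}.
$$

Choose a nonnegative $\chi\in C_c^\infty(0,L)$ that equals $1$ near $z_*$ and whose support avoids the other NS5-branes of the line. On this support $\lim rw_\lambda\leq\lim rv$ for almost every $z$. So $U=\int(w_\lambda-v)_+\chi\,dz$ has $rU\to0$. Lemma 1 and (3.6) give $\Delta U\geq-C/r^2$, and Lemma 2 gives $U\leq C(1+\log(r_0/r))$. In the rescaled variables this reads
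$$
\int\big(\hat w_\lambda(x,z)-w_A(x,z-\zeta_1)\big)_+\,\chi(z_*+\lambda z)\,dz\leq C\lambda\Big(1+\log\frac{r_0}{\lambda^2r}\Big). \tag{5.8}
$$

Let $(x,z)$ range over a compact subset of $r>0$, and let $\Lambda$ bound $K_A$ for these $x$. Suppose the difference in (5.8) equals $\delta>0$ at some point; $\delta$ is bounded because $w_\lambda\leq\psi$. Since $\hat w_\lambda$ increases with $z$, the interval $[z,z+\delta/\Lambda]$ contributes at least $\delta^2/(2\Lambda)$ to the integral once $\lambda$ is small. Hence
$$
\hat w_\lambda(x,z)\leq w_A(x,z-\zeta_1)+O\big(\sqrt{\lambda\log(1/\lambda)}\big). \tag{5.9}
$$
Exchanging the two functions and replacing $\zeta_1$ by $\zeta_Q$ gives the matching lower bound.

On each compact set, for small $\lambda$, the values of $r\hat w_\lambda$ thus lie in a compact subinterval of $(y_-,y_+)$, where $R>0$. The coefficients (5.2) are then uniformly positive and uniformly Lipschitz. By (R1), every sequence $\lambda\to0$ has a subsequence that converges locally in $C^1$, and smoothly where $rw\neq\ell_{ja}$ for all $j$. The limit is a regular solution of $\mathcal L_0w=0$ obeying (5.7). It is nondecreasing and nonconstant in $z$, so $K>0$ by (R2).

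To check the last condition in (5.6), take $\eta\in C_c^\infty(\mathbb R)$ and put $M=\int(\hat w_\lambda-\nu_\zeta/r)\,\eta\,dz$. For small $\lambda$ we have $rM\to0$ at the origin, $|\Delta M|\leq C/r^2$ for $r\leq1$, and $|M|\leq C$ at $r=1$. Lemma 2 gives $|M|\leq C(1+\log(1/r))$. This bound passes to the limit, and (2.4) yields the condition. So (5.6) has a solution, and by uniqueness the whole family $\hat w_\lambda$ converges to it.

Finally, the proof of (b) in Section 4.3 applies unchanged where $R(k)>0$. The case $R(k)=0$ occurs only on the two outer segments. Near such a segment $S=R'(k)\,u$, with $R'(k)$ the one-sided slope. By (5.7), $S$ lies between two translates of $S_A$, and by (5.4) these have finite positive limits on the segment. So (R1), (R2) and (R4) apply there too. ∎

### 5.3 Tensor branch flows

The solution $w_\zeta$ connects several AdS$_7$ regions. By (5.7) and scale invariance, $\lambda^2w_\zeta(\lambda^2x,\lambda z)\to w_A$ as $\lambda\to\infty$, and (R1) makes the convergence locally $C^1$. At large distance we thus recover the vacuum of the full quiver.

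Near each group of equal $\zeta_i$ we can repeat the comparison of Section 5.2, now with $e=0$. The near-horizon limit there is (5.5), with $R$ restricted to the interval over which $\nu_\zeta$ jumps. Each group has its own throat, and the segments between throats carry $R(k)$ D6-branes. This is the splitting of the quiver expected on the tensor branch.

The bound state of [1] is the simplest case of Theorem 1. Take one line with $Q$ coincident NS5-branes, $n=0$, $\kappa=0$ and $1\leq m\leq8$. Then
$$
R=my,\qquad\alpha=\tfrac m3\,y\,(Q^2-y^2).
$$
The internal space of (5.5) is the three-sphere of [1]. It is regular at $y=0$, and its marked point is the pole $y=Q$, through which the $mQ$ D6-branes leave. Theorem 1 continues this throat to the type I′ vacuum with no smeared source.

## 6 Summary

The bulk equations and junction conditions of the NS5–D6–D8 system reduce to the single equation (2.1), with the piecewise linear coefficient (3.3). For all admissible brane data it has a unique solution, with localized NS5-branes, the usual D6-brane singularities and curved supersymmetric D8-branes. The solution interpolates between the flat D8-brane vacuum and the AdS$_7$ vacua of the quivers at its NS5-brane stacks. Its decoupling limits cover the whole tensor branch.

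These are results in classical supergravity, and uniqueness is within the class (3.1). The walls of Theorem 1 are string theory objects only when $m\leq8$ and $n-m\leq8$, whereas the decoupled solutions of Theorem 2 have no walls. The near-horizon convergence was proved away from the two poles of the internal three-sphere. We have not treated O6-planes, or NS5-branes lying on a wall.

## References

1. J. Kalkkinen, *Gerbes and massive type II configurations*, hep-th/9905018.
2. A. Hanany and A. Zaffaroni, *Branes and six dimensional supersymmetric theories*, hep-th/9712145; I. Brunner and A. Karch, *Branes at orbifolds versus Hanany Witten in six dimensions*, hep-th/9712143.
3. B. Janssen, P. Meessen and T. Ortín, *The D8-brane tied up: string and brane solutions in massive type IIA supergravity*, hep-th/9901078.
4. Y. Imamura, *1/4 BPS solutions in massive IIA supergravity*, hep-th/0105263.
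5. A. Legramandi and A. Tomasiello, *Breaking supersymmetry with pure spinors*, arXiv:1912.00001.
6. N. Itzhaki, A. A. Tseytlin and S. Yankielowicz, *Supergravity solutions for branes localized within branes*, hep-th/9803103.
7. N. Bobev, G. Dibitetto, F. F. Gautason and B. Truijen, *Holography, brane intersections and six-dimensional SCFTs*, arXiv:1612.06324.
8. F. Apruzzi, M. Fazzi, D. Rosa and A. Tomasiello, *All AdS$_7$ solutions of type II supergravity*, arXiv:1309.2949.
9. S. Cremonesi and A. Tomasiello, *6d holographic anomaly match as a continuum limit*, arXiv:1512.02225.
10. D. Gaiotto and A. Tomasiello, *Holography for (1,0) theories in six dimensions*, arXiv:1404.0711.
11. N. T. Macpherson and A. Tomasiello, *Minimal flux Minkowski classification*, arXiv:1612.06885.
12. I. Bena, R. Dulac, D. Toulikas and N. P. Warner, *Scaling brane intersections: CFT's from multi-dimensional spikes*, arXiv:2612.23138.
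13. O. Lunin, *Strings ending on branes from supergravity*, arXiv:0706.3396.
14. T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972) 135.
15. H. Brezis and W. A. Strauss, *Semi-linear second-order elliptic equations in $L^1$*, J. Math. Soc. Japan 25 (1973) 565.
16. H. Berestycki and L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991) 1.
17. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
18. P. Koerber and D. Tsimpis, *Supersymmetric sources, integrability and generalized-structure compactifications*, arXiv:0706.1244.
19. J. Polchinski and E. Witten, *Evidence for heterotic–type I string duality*, hep-th/9510169.
20. N. Hitchin, *Lectures on special Lagrangian submanifolds*, math/9907034.
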